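\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\title{The Convex Merino--Welsh Conjecture fails for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The convex Merino--Welsh conjecture asserts that the Tutte polynomial $T$ of a bridgeless, loopless graph is convex on the segment from $(2,0)$ to $(0,2)$. We show that this is false, even for series--parallel graphs. We then prove that the Merino--Welsh inequality itself fails along most of the segment. For every $0<t\le 0.8$ there are graphs for which both $T(1+t,1-t)$ and $T(1-t,1+t)$ are exponentially smaller than $T(1,1)$, and the multiplicative inequality fails for every $0<t\le 0.94$. The case $t=1$ remains open.
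\end{abstract}

\maketitle

\section{Introduction}

Three classical counting problems lie on one line in the Tutte plane. For a connected graph $G=(V,E)$, possibly with multiple edges, the \emph{Tutte polynomial} is
\[
T_G(x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-1}(y-1)^{\nu(A)},
\]
where $k(A)$ is the number of components of $(V,A)$ and $\nu(A)=|A|-|V|+k(A)$. It has non-negative coefficients, and its values at $(2,0)$, $(1,1)$ and $(0,2)$ count the acyclic orientations, the spanning trees and the totally cyclic orientations of $G$. We write
\[
f_G(t)=T_G(1+t,1-t)\qquad(-1\le t\le 1)
\]
for its restriction to the segment through these three points.

\begin{conjecture}[Merino--Welsh Conjecture \cite{MW}]\label{conj:max}
If $G$ has no loops or bridges, then $\max\{f_G(1),f_G(-1)\}\ge f_G(0)$.
\end{conjecture}

There are two natural strengthenings. The first also goes back to Merino and Welsh, for whom it was the motivating question (see \cite{CMNR,Vali}). The second is due to Conde and Merino \cite{CM}.

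\begin{conjecture}[Convex Merino--Welsh Conjecture]\label{conj:convex}
If $G$ has no loops or bridges, then $f_G$ is convex on $[-1,1]$.
\end{conjecture}

\begin{conjecture}[Multiplicative Merino--Welsh Conjecture]\label{conj:mult}
If $G$ has no loops or bridges, then $f_G(1)f_G(-1)\ge f_G(0)^2$.
\end{conjecture}

Convexity is known for coloopless paving matroids \cite{CMNR} and for minimally 2-edge-connected graphs \cite{Ok}. The multiplicative conjecture was proved for series--parallel graphs by Noble and Royle \cite{NR}. V\'ali \cite{Vali} proved it for sufficiently sparse and sufficiently dense graphs, continuing work of Thomassen \cite{Tho}.

For matroids all three conjectures are false. Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP} showed this by doubling the elements of a large uniform matroid. After work of Jackson \cite{Jac} and Csikv\'ari \cite{Csi}, it is now known that the least $c$ for which $T_M(c,0)T_M(0,c)\ge T_M(1,1)^2$ for every loopless, coloopless matroid $M$ is $2.2266\ldots$ \cite{Liu,CX}. The matroid counterexamples are far from graphic, and to our knowledge none of the three conjectures has previously been settled for graphs.

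Conjecture~\ref{conj:convex} turns out to fail for a simple reason. Let $G$ be a cycle of length $17k$ in which $10k$ of the edges have been replaced by triple edges. Then $T_G(1,1)=3^{10k}\cdot31k/3$, and for $x\ne1$ (for instance by Lemma~\ref{lem:replace} below),
\[
T_G(x,y)=\frac{x^{7k}(x+y+y^2)^{10k}-(1+y+y^2)^{10k}}{x-1}+(y-1)(1+y+y^2)^{10k}.
\]
Hence $f_G(t)^{1/k}\to(1+t)^7(2+(1-t)^2)^{10}$ for $0\le t\le1$. At $t=0$, $0.1$ and $0.4$ this limit equals
\[
59049,\qquad 59815.2\ldots\qquad\text{and}\qquad 56495.8\ldots.
\]
The middle value is the largest, which proves the following.

\begin{proposition}\label{prop:sp}
There are 2-connected series--parallel graphs $G$ for which $f_G$ is not convex. \qed
\end{proposition}

This example has its bump on one side of the centre. It leaves open the part of convexity that bears on Conjecture~\ref{conj:max}, namely that $f_G(0)$ should never exceed both $f_G(t)$ and $f_G(-t)$. Our main result is that this too is false, over four fifths of the segment and by an exponential factor.

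\begin{theorem}\label{thm:max}
For every $t$ with $0<t\le 0.8$ there are $\varepsilon>0$ and infinitely many loopless 2-connected graphs $G$ such that
\[
\max\{T_G(1+t,1-t),\,T_G(1-t,1+t)\}\le(1-\varepsilon)^{|E(G)|}\,T_G(1,1).
\]
\end{theorem}

The multiplicative inequality fails closer still to the endpoints.

\begin{theorem}\label{thm:mult}
For every $t$ with $0<t\le 0.94$ there are $\varepsilon>0$ and infinitely many loopless 2-connected graphs $G$ such that
\[
T_G(1+t,1-t)\,T_G(1-t,1+t)\le(1-\varepsilon)^{|E(G)|}\,T_G(1,1)^2.
\]
\end{theorem}

We do not settle Conjectures~\ref{conj:max} and~\ref{conj:mult}, which concern $t=1$.

Our graphs are obtained from regular graphs of large girth by replacing each edge with a small series--parallel graph. We therefore need the Tutte polynomial of a large-girth graph on both sides of $(1,1)$. For $x\ge1\ge y$ it was determined by Bencs and Csikv\'ari \cite{BC}. The main new ingredient is an upper bound on the opposite side $x<1<y$, where the random-cluster expansion has a negative cluster weight. This is proved in Section~\ref{sec:girth}, and the two theorems follow in Sections~\ref{sec:max} and~\ref{sec:mult}.

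\section{Replacing Edges}

Let $N$ be a connected graph with two distinguished vertices, its \emph{terminals}. Define
\[
a_N=\sum_{A}(x-1)^{k(A)-2}(y-1)^{\nu(A)},\qquad
b_N=\sum_{A}(x-1)^{k(A)-1}(y-1)^{\nu(A)},
\]
where the first sum is over the sets $A\subseteq E(N)$ that do not join the terminals, and the second is over those that do. The next lemma is a form of Brylawski's tensor product formula \cite{Bry}.

\begin{lemma}\label{lem:replace}
Let $G$ be obtained from a connected graph $H$ by replacing each edge $e$ with a two-terminal graph $N_e$, whose parameters are $a_e$ and $b_e$. Then
\begin{equation}\label{eq:general}
T_G(x,y)=\sum_{A\subseteq E(H)}(x-1)^{k(A)-1}(y-1)^{\nu(A)}\prod_{e\in A}b_e\prod_{e\notin A}a_e .
\end{equation}
In particular, if $H$ has $n$ vertices and $m$ edges, and all the $N_e$ have the same non-zero parameters $a$ and $b$, then
\begin{equation}\label{eq:uniform}
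T_G(x,y)=a^{m-n+1}b^{n-1}\,T_H\Bigl(1+(x-1)\frac ab,\;1+(y-1)\frac ba\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Given $A'\subseteq E(G)$, let $A'_e=A'\cap E(N_e)$, and let $A$ consist of the edges $e$ for which $A'_e$ joins the terminals. The components of $A'$ correspond to those of $A$, together with the components of the sets $A'_e$ that contain no terminal. Counting edges and vertices then gives $\nu(A')=\nu(A)+\sum_e\nu(A'_e)$. This proves \eqref{eq:general}, and \eqref{eq:uniform} follows because $|A|=n-k(A)+\nu(A)$.
\end{proof}

We use three two-terminal graphs. The first is the digon, for which $a=1$ and $b=1+y$. The others are $N_1$, which consists of two digons in series, and $N_2$, which consists of two paths of length two in parallel. (They are numbers 7 and 8 in the table of Noble and Royle \cite{NR}.) Their parameters are
\[
a_{N_1}=1+x+2y,\quad b_{N_1}=(1+y)^2,\qquad a_{N_2}=(1+x)^2,\quad b_{N_2}=1+2x+y .
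\]

We also need to join two graphs without creating a cut vertex.

\begin{lemma}\label{lem:glue}
Let $G_1$ and $G_2$ be loopless 2-connected graphs of maximum degree at most $8$. There is a loopless 2-connected graph $G$ with $|E(G_1)|+|E(G_2)|$ edges such that
\[
f_G(0)\ge \tfrac18f_{G_1}(0)f_{G_2}(0)\qquad\text{and}\qquad f_G(t)\le36f_{G_1}(t)f_{G_2}(t)\quad(-1\le t\le1).
\]
\end{lemma}

\begin{proof}
Every spanning tree meets every vertex, so $G_i$ has an edge $e_i$ lying in at least one eighth of its spanning trees. Take the ends of $e_i$ as terminals, let $a_i,b_i$ be the resulting parameters, and form $G$ by replacing the two edges of a digon with $G_1$ and $G_2$. By \eqref{eq:general},
\[
T_G=(x-1)a_1a_2+a_1b_2+b_1a_2+(y-1)b_1b_2 ,
\]
while $T_{G_i}=b_i+(x-1)a_i$ and $yT_{G_i/e_i}=a_i+(y-1)b_i$. At $(1,1)$ we get $T_G\ge T_{G_1/e_1}T_{G_2}$, which gives the first claim. At $(1+t,1-t)$ the two linear equations for $a_i$ and $b_i$ have determinant $1+t^2$, and $0\le T_{G_i/e_i}\le T_{G_i}$. Hence $|a_i|,|b_i|\le3T_{G_i}$, which gives the second.
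\end{proof}

\section{Graphs of Large Girth}\label{sec:girth}

For fixed $d\ge3$ and $g$, a random $d$-regular graph is asymptotically almost surely $d$-connected, and has girth at least $g$ with probability bounded away from zero \cite{Bol}. So we may choose 2-connected $d$-regular graphs $H_n$ on $n$ vertices, one for each large $n$ with $dn$ even, whose girth tends to infinity. Throughout, $H_n$ denotes such a sequence.

\begin{theorem}[Bencs and Csikv\'ari \cite{BC}]\label{thm:BC}
If $1\le X\le d-1$ and $0\le Y\le1$, then
\[
\lim_{n\to\infty}T_{H_n}(X,Y)^{1/n}=(d-1)\left(\frac{(d-1)^2}{(d-1)^2-X}\right)^{d/2-1}.
\]
\end{theorem}

The case $X=Y=1$ is due to McKay \cite{McK} and Lyons \cite{Lyo}.

To treat the other side of $(1,1)$, fix $s>1$ and give each edge $e$ of a connected graph $H$ a weight $p_e\in(0,1/s]$. Put
\[
Z(H)=\sum_{A\subseteq E(H)}(1-s)^{k(A)-1}\prod_{e\in A}(1-p_e)\prod_{e\notin A}p_e .
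\]
A loop may be deleted without changing $Z$. If $e$ is a bridge then $Z(H)=(1-sp_e)Z(H/e)$, and for any other edge $Z(H)=p_eZ(H-e)+(1-p_e)Z(H/e)$.

\begin{lemma}\label{lem:flow}
Suppose that $p_e=1/s$ for every edge. Let $r$ be a vertex of $H$, and let $d(v)$ be the number of non-loop edges at $v$. Then $Z(H)\le\prod_{v\ne r}(1-s^{1-d(v)})$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. There is nothing to prove if $r$ is the only vertex, so let $e=rv$ be a non-loop edge. If $e$ is a bridge then $Z(H)=0$. Otherwise apply the induction hypothesis to $H-e$ and to $H/e$, in which the merged vertex plays the role of $r$. Only the factor belonging to $v$ changes, and
\[
s^{-1}(1-s^{2-d(v)})+(1-s^{-1})=1-s^{1-d(v)}.\qedhere
\]
\end{proof}

Next we bound $Z$ by a sum over sets of vertices. Let $q_e=p_e-(1-p_e)/s$. For $U\subseteq V(H)$, let $\omega_e(U)$ be $1$, $p_e$ or $q_e$ according as $e$ has zero, one or two ends in $U$, and define
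\[
Z'(H)=\sum_{U\subseteq V(H)}(-s)^{|U|}\prod_{e}\omega_e(U).
\]
Formally, this is the rank-two approximation that Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} use for cluster weights at least $2$. Our cluster weight $1-s$ is negative, so the comparison needs a different argument.

\begin{lemma}\label{lem:twospin}
If $H$ is loopless and has minimum degree at least three, then $Z(H)\le\frac{s}{s-1}Z'(H)$.
\end{lemma}

\begin{proof}
Choose a random set $R$ containing each edge $e$ independently with probability $1-sp_e$. If every other edge is then added with probability $1-1/s$, the edge $e$ is left out with probability $p_e$. Hence $Z(H)$ is the expectation of $Z(H/R)$, where every edge of $H/R$ has weight $1/s$.

Let $C$ be a component of $(V,R)$ with $n_C$ vertices and $m_C$ edges, and let $D_C$ be the sum of the degrees in $H$ of its vertices. Put
\[
\gamma_C=(-1)^{n_C+m_C}s^{\,n_C+m_C-D_C}.
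\]
As a vertex of $H/R$, the component has $d(C)\le D_C-2m_C$. Since $n_C\le m_C+1$, it follows that $|\gamma_C|\le s^{1-d(C)}$. Also $n_C+m_C\le D_C/3+D_C/2<D_C$, so $|\gamma_C|\le1/s$. Apply Lemma~\ref{lem:flow}, using the second estimate for the component that serves as $r$ and the first for the others. This gives
\[
Z(H)\le\frac{s}{s-1}\;\mathbb E\prod_C(1+\gamma_C).
\]
Expand the product as a sum over the sets $U$ that are unions of components, and take the expectation for each fixed $U$. A vertex $v\in U$ contributes $-s^{1-\deg v}$. An edge with one end in $U$ contributes $sp_e$, and an edge with both ends in $U$ contributes $sp_e-s(1-sp_e)=s^2q_e$. The factors $s^{-\deg v}$ cancel the powers of $s$ on the edges, leaving $Z'(H)$.
\end{proof}

For a weight $p$, with $q=p-(1-p)/s$, define
\begin{equation}\label{eq:phi}
\varphi_p(h)=\frac{p-sqh}{1-sph}=p+\frac{(1-p)(1-sp)h}{1-sph}.
\end{equation}

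\begin{proposition}\label{prop:bethe}
Let $d\ge3$ and $1/(s+2)<p_1,\dots,p_d<1/s$. The equations
\begin{equation}\label{eq:fixed}
\rho_i=\varphi_{p_i}(h_i),\qquad h_i=\prod_{j\ne i}\rho_j\qquad(1\le i\le d)
\end{equation}
have a unique solution with $0<\rho_i<1/s$. If the edges at each vertex of $H_n$ have weights $p_1,\dots,p_d$, then
\[
\limsup_{n\to\infty}Z(H_n)^{1/n}\le B:=(1-s\rho_1\cdots\rho_d)^{1-d/2}\prod_{i=1}^d(1-sp_ih_i)^{1/2}.
\]
\end{proposition}

\begin{proof}
The deletion--contraction rules show that $Z(H_n)\ge0$. By Lemma~\ref{lem:twospin} it is therefore enough to prove that $Z'(H_n)^{1/n}\to B$. We use the telescoping recursion of Weitz \cite{Wei}, checking as we go that no denominator vanishes.

\emph{A contraction.} Let $\Delta=\{z\in\mathbb C:|z|<1/s\}$, and let $p$ be one of the $p_i$. The hypothesis on $p$ gives $p\in\Delta$ and $q/p\in\Delta$. By \eqref{eq:phi}, $\varphi_p$ has positive Taylor coefficients and $\varphi_p(1/s)=1/s$. So for $z_1,\dots,z_{d-1}\in\Delta$,
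\[
|\varphi_p(z_1\cdots z_{d-1})|\le\varphi_p(s^{-2})<\theta/s
\]
for some fixed $\theta<1$. Give $\Delta$ its hyperbolic metric, and $\Delta^{d-1}$ the maximum of these metrics. By the Schwarz--Pick lemma, the map $(z_j)\mapsto\varphi_p(z_1\cdots z_{d-1})/\theta$ does not increase distances. Multiplication by $\theta$ is $\theta$-Lipschitz, and hence so is $(z_j)\mapsto\varphi_p(z_1\cdots z_{d-1})$.

It follows that \eqref{eq:fixed} has a unique solution in $\Delta^d$. It is positive, since it is obtained by iterating from $0$. By uniqueness, $\rho_i$ and $h_i$ depend only on the value of $p_i$, so we may write $\rho_e$ and $h_e$ for an edge $e$.

\emph{The recursion.} Regard each vertex of $H_n$ as having $d$ \emph{slots}, one for each incident edge. A \emph{system} is a subgraph $J$ of $H_n$ together with a label from $\Delta$ on each slot, at a vertex of $J$, that is not used by an edge of $J$. Writing $\ell_v$ for the product of the labels at $v$, put
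\[
Z'(J)=\sum_{U\subseteq V(J)}\;\prod_{v\in U}(-s\ell_v)\prod_{e\in E(J)}\omega_e(U).
\]
We claim that $Z'(J)\neq0$. We also claim that for each vertex $v$, the terms with $v\notin U$ have a non-zero sum $K$, and the terms with $v\in U$ have sum $-sm_1\cdots m_dK$. Here the \emph{message} $m_j\in\Delta$ is the label of slot $j$ if that slot is unused, and otherwise does not depend on the labels at $v$.

We use induction on $|V(J)|$. Let $e_1,\dots,e_k$ be the edges of $J$ at $v$, with other ends $u_1,\dots,u_k$. Deleting $v$ frees one slot at each $u_i$. Let $J_j$ be the system on $J-v$ in which this slot is labelled $q_{e_i}/p_{e_i}$ for $i\le j$ and $p_{e_i}$ for $i>j$. Then $K=Z'(J_0)\ne0$, and the terms with $v\in U$ have sum
\[
-s\ell_v\,p_{e_1}\cdots p_{e_k}Z'(J_k)=-s\ell_vK\prod_{j=1}^k\frac{p_{e_j}Z'(J_j)}{Z'(J_{j-1})}.
\]
The systems $J_{j-1}$ and $J_j$ differ only in one label at $u_j$. If $h$ is the product of the other $d-1$ messages at $u_j$, then by induction the $j$th factor is
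\[
p_{e_j}\frac{1-s(q_{e_j}/p_{e_j})h}{1-sp_{e_j}h}=\varphi_{p_{e_j}}(h)\in\theta\Delta .
\]
We take this as the message on $e_j$. Finally, $Z'(J)=K(1-sm_1\cdots m_d)\ne0$, which proves the claims.

Unfolding the recursion follows self-avoiding paths from $v$. A freed slot contributes its label only when such a path closes a cycle. Call a label \emph{standard} if it equals $\rho_e$, where $e$ is the edge of $H_n$ belonging to its slot. Suppose that the girth exceeds $2L+2$, and that all labels within distance $L$ of $v$ in $J$ are standard. Then the first $L$ levels of the recursion are also satisfied by the numbers $\rho_e$. As $\theta\Delta$ has finite hyperbolic diameter, each message at $v$ is within $O(\theta^L)$ of the corresponding $\rho_e$.

\emph{Adding the edges.} For $F\subseteq E(H_n)$, let $J_F$ be the spanning system with edge set $F$ and standard labels. Put $\Pi=\rho_1\cdots\rho_d$, so that $Z'(J_\emptyset)=(1-s\Pi)^n$. Let $e=uv\notin F$. Split the sum defining $Z'(J_F)$ into four parts, according to which of $u$ and $v$ lie in $U$, and omit the two labels belonging to $e$.

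Fixing whether $v\in U$ amounts, up to a non-zero factor, to deleting $v$ and labelling the freed slots. In $J_F$, the distance from $u$ to these slots is at least the girth minus two. The same holds with $u$ and $v$ exchanged. Hence the four parts are in the ratio
\[
1\;:\;-sh_e+o(1)\;:\;-sh_e+o(1)\;:\;s^2h_e^2+o(1),
\]
uniformly in $F$ and $e$. Using $p_e-sq_eh_e=\rho_e(1-sp_eh_e)$ and $\rho_eh_e=\Pi$, we obtain
\[
\frac{Z'(J_{F+e})}{Z'(J_F)}=\frac{1-2sp_eh_e+s^2q_eh_e^2}{(1-s\rho_eh_e)^2}+o(1)=\frac{1-sp_eh_e}{1-s\Pi}+o(1).
\]
Adding the $dn/2$ edges one at a time gives $Z'(H_n)^{1/n}\to B$.
\end{proof}

For 4-regular graphs the bound can be made explicit. Given $0<X<1<Y$, define
\begin{equation}\label{eq:Psi}
\delta=(Y-1)\Bigl(1-\frac{X}{1+Y+Y^2}\Bigr),\qquad w=3+\frac{\delta^2}{1+\delta},\qquad\Psi(X,Y)=\frac{w^3}{w^2-X}.
\end{equation}

\begin{corollary}\label{cor:four}
If $d=4$ and $0<X<1<Y\le3$, then $\limsup T_{H_n}(X,Y)^{1/n}\le\Psi(X,Y)$.
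\end{corollary}

\begin{proof}
Put $z=Y-1$, $p=1/Y$ and $s=1+(1-X)z$. Then $T_{H_n}(X,Y)=z^{1-n}Y^{2n}Z(H_n)$, and $s<Y<s+2$, so Proposition~\ref{prop:bethe} applies. Let $\sigma=1/\rho$ and $M=1+\sigma+\sigma^2$. After division by $1-\rho$, equation \eqref{eq:fixed} becomes $1-s\rho^3=z\rho(1+\rho)$, or equivalently
\begin{equation}\label{eq:sigma}
\sigma-1=z(1-X/M).
\end{equation}
These relations give $Y(1-sp\rho^3)=zM/\sigma^2$ and $\sigma^4-s=z\sigma(M-X\sigma^2/M)$. Therefore
\[
\frac{Y^2B}{z}=\frac{zM^2}{\sigma^4-s}=\frac{w_0^3}{w_0^2-X},\qquad\text{where}\quad w_0=\frac M\sigma=3+\frac{(\sigma-1)^2}{\sigma}.
\]
By \eqref{eq:sigma} we have $1<\sigma<Y$, and substituting this back into \eqref{eq:sigma} gives $\sigma-1\le\delta$. So $w_0\le w$, and the result follows because $w^3/(w^2-X)$ is increasing for $w\ge3$.
\end{proof}

\section{Balancing Two Families}\label{sec:max}

In this section $d=4$ and $0<t\le0.8$. For $i=1,2$, let $G_{i,n}$ be obtained from $H_n$ by replacing every edge with $N_i$. These graphs are 2-connected and have $8n$ edges and maximum degree $8$. Put
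\[
c(t)=4+t+t(2+t)^2,\qquad\xi(t)=\frac4{(2-t)^2},\qquad\eta(t)=\frac{c(t)}{4+t}.
\]
By \eqref{eq:uniform},
\begin{equation}\label{eq:families}
\begin{aligned}
f_{G_{1,n}}(t)&=(4-t)^{n+1}(2-t)^{2(n-1)}\,T_{H_n}(\xi(t),\eta(-t)),\\
f_{G_{2,n}}(t)&=(2+t)^{2(n+1)}(4+t)^{n-1}\,T_{H_n}(\eta(t),\xi(-t)),
\end{aligned}
\end{equation}
and the same identities hold with $-t$ in place of $t$. Define the growth rates
\[
g_i^{\pm}(t)=\limsup_{n\to\infty}\frac1n\log\frac{f_{G_{i,n}}(\pm t)}{f_{G_{i,n}}(0)},\qquad S_i=g_i^++g_i^- .
\]
The numbers $\xi(t),\eta(t)$ lie in $(1,3)$, and $\xi(-t),\eta(-t)$ lie in $(0,1)$. By Theorem~\ref{thm:BC}, each $g_i^+$ is a limit, and
\[
e^{g_1^+}=\Bigl(1-\frac t4\Bigr)\Bigl(1-\frac t2\Bigr)^2\frac8{9-\xi(t)},\qquad
e^{g_2^+}=\Bigl(1+\frac t4\Bigr)\Bigl(1+\frac t2\Bigr)^2\frac8{9-\eta(t)}.
\]
Writing $P(t)=(1-t^2/4)^2(1-t^2/16)$, Corollary~\ref{cor:four} then gives
\begin{equation}\label{eq:S}
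e^{S_1}\le\frac{64P(t)\,\Psi(\xi(-t),\eta(t))}{27(9-\xi(t))},\qquad
e^{S_2}\le\frac{64P(t)\,\Psi(\eta(-t),\xi(t))}{27(9-\eta(t))}.
\end{equation}

\begin{lemma}\label{lem:plus}
We have $g_1^+<0\le g_1^++g_2^+$.
\end{lemma}

\begin{proof}
Write $\xi=\xi(t)$ and $\eta=\eta(t)$. Since $1<\xi<3$, we have $e^{g_1^+}<8/(\xi(9-\xi))<1$. Next, $\frac52t(2-t)^2\le\frac{80}{27}<4-t$, so
\[
\xi-1=\frac{t(4-t)}{(2-t)^2}\ge\frac52t^2,\qquad\text{while}\qquad\eta-1=\frac{t(2+t)^2}{4+t}\ge t\Bigl(1+\frac{3t}4\Bigr)\ge2t^2 .
\]
Hence $(9-\xi)(9-\eta)/64\le(1-5t^2/16)(1-t^2/4)\le P(t)$, which says that $g_1^++g_2^+\ge0$.
\end{proof}

\begin{lemma}\label{lem:small}
If $0<t\le0.4$, then $S_1<0$ and $S_2<0$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be either of the points at which $\Psi$ is evaluated in \eqref{eq:S}. On this range $X$ decreases and $Y$ increases with $t$, and evaluating at $t=0.4$ shows that $X/(1+Y+Y^2)>0.1429>1/7$. Also $\eta(t)\le\xi(t)$, because $(\eta(t)-1)/(\xi(t)-1)=(4-t^2)^2/(16-t^2)$. So in \eqref{eq:Psi} we have $\delta\le\frac67(\xi(t)-1)$, and
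\[
w-3\le t^2\cdot\frac{36(4-t)^2}{7(2-t)^2(28-4t+t^2)}\le t^2 .
\]
The last step holds because the fraction is increasing and is less than $1$ at $t=0.4$. It follows that $\Psi(X,Y)\le(1+t^2/3)\cdot27/(9-X)$. Both of the products
\begin{align*}
(9-\xi(t))(9-\xi(-t))&=64-\frac{t^2(208-17t^2)}{(4-t^2)^2},\\
(9-\eta(t))(9-\eta(-t))&=64-\frac{t^2(208-24t^2+t^4)}{16-t^2}
\end{align*}
are at least $64-14t^2$ for $t\le0.4$. Therefore
\[
e^{S_i}\le\frac{P(t)(1+t^2/3)}{1-7t^2/32}\le\frac{1-11t^2/48}{1-7t^2/32}<1.\qedhere
\]
\end{proof}

For the remaining values of $t$ we interpolate between four points. Recall that if $S(t)+\kappa t^2$ is convex on $[t_0,t_1]$, then $S(t)$ exceeds its chord by at most $\kappa(t-t_0)(t_1-t)$.

\begin{lemma}\label{lem:semi}
For $i=1,2$, the function $S_i(t)+1.1t^2$ is convex on $[0.4,0.8]$.
\end{lemma}

\begin{proof}
The polynomial $T_{H_n}$ has non-negative coefficients, and has degrees at most $n-1$ and $n+1$ in its two variables. So by \eqref{eq:families}, $f_{G_{i,n}}(t)f_{G_{i,n}}(-t)$ is a non-negative combination of products, each having at most $n+1$ factors from each of the four sets
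\[
\{(2-t)^2\},\qquad\{(2+t)^2\},\qquad\{4-t,\;c(-t)\},\qquad\{4+t,\;c(t)\}.
\]
On $[0.4,0.8]$, the second derivatives of the logarithms of these factors are at least $-1.39$, $-0.35$, $-0.10$ and $-0.34$ respectively. To see this for $c$, note that
\[
c'^2-cc''=-7+16t(1+t)^2+3t^4
\]
is negative on $[-0.8,0]$ and is less than $c^2/3$ on $[0,0.8]$.

Thus for large $n$ each product becomes log-convex when it is multiplied by $e^{1.1nt^2}$. Sums of log-convex functions are log-convex, and an upper limit of convex functions is convex. As $g_i^+$ is a limit, the upper limit in question is $S_i(t)+1.1t^2$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{c|cccc}
$t$&$\Psi(\xi(-t),\eta(t))$&$\Psi(\eta(-t),\xi(t))$&$S_1$&$S_2$\\
\hline
0.4&3.3770&3.4011&$-0.018$&$-0.016$\\
0.6&3.5421&3.6602&$-0.023$&$-0.013$\\
0.7&3.6682&3.8912&$-0.021$&$-0.004$\\
0.8&3.8222&4.2165&$-0.013$&$\phantom{-}0.012$\\
\hline
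\end{tabular}
\smallskip
\caption{Upper bounds obtained from \eqref{eq:Psi} and \eqref{eq:S}}
\label{tab:four}
\end{table}

\begin{lemma}\label{lem:sum}
If $0<t\le0.8$, then $S_1<0$ and $S_1+S_2<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small} we may assume that $t\ge0.4$. We use Lemma~\ref{lem:semi} and Table~\ref{tab:four}. Each $S_i$ exceeds its chord by at most $0.011$ on $[0.4,0.6]$, and by at most $0.003$ on each of $[0.6,0.7]$ and $[0.7,0.8]$. So $S_1<0$ throughout, and $S_2<0$ for $t\le0.7$. On $[0.7,0.8]$,
\[
S_1+S_2\le-0.001-0.24(0.8-t)+2.2(t-0.7)(0.8-t)\le-0.001.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Put $\lambda_1=g_2^+$ and $\lambda_2=-g_1^+$. By Lemma~\ref{lem:plus}, $\lambda_1\ge\lambda_2>0$. Clearly $\lambda_1g_1^++\lambda_2g_2^+=0$, and so Lemma~\ref{lem:sum} gives
\[
\lambda_1g_1^-+\lambda_2g_2^-=\lambda_1S_1+\lambda_2S_2=(\lambda_1-\lambda_2)S_1+\lambda_2(S_1+S_2)<0 .
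\]
Since $g_1^+<0$, a slight increase in $\lambda_1$ makes both of the sums $\lambda_1g_1^{\pm}+\lambda_2g_2^{\pm}$ negative. Now apply Lemma~\ref{lem:glue} to $G_{1,\lfloor\lambda_1k\rfloor}$ and $G_{2,\lfloor\lambda_2k\rfloor}$. The resulting graph $G$ has $O(k)$ edges, and both $f_G(t)/f_G(0)$ and $f_G(-t)/f_G(0)$ are exponentially small in $k$.
\end{proof}

\section{Closer to the Endpoints}\label{sec:mult}

The inequality $S_1<0$ already proves Theorem~\ref{thm:mult} for $t\le0.8$. To go further we take $d=3$. By Petersen's theorem, $H_n$ has a perfect matching. Let $G_n$ be obtained by replacing each matching edge with $N_1$ and every other edge with a digon. Equivalently, subdivide the matching edges to obtain a graph $L_n$, with $3n/2$ vertices and $2n$ edges, and then double every edge.

\begin{lemma}\label{lem:trees}
We have $\liminf f_{G_n}(0)^{2/n}>56.15$.
\end{lemma}

\begin{proof}
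Give the matching edges of $H_n$ conductance $1$ and the other $n$ edges conductance $\kappa\in[1,2]$, and let $\tau_\kappa$ be the weighted number of spanning trees. By \eqref{eq:general}, $f_{G_n}(0)=2^n\tau_2$. By Kirchhoff's formula, $d\log\tau_\kappa/d\log\kappa$ is $\kappa$ times the sum of the effective resistances of the non-matching edges.

Consider the infinite cubic tree with the same pattern of conductances. Let $C_1$ and $C_2$ be the conductances to infinity from one end of a deleted non-matching or matching edge, respectively. They form the largest solution of
\[
C_1=\frac{\kappa C_1}{\kappa+C_1}+\frac{C_2}{1+C_2},\qquad C_2=\frac{2\kappa C_1}{\kappa+C_1}.
\]
The right-hand sides are increasing, and scaling $(C_1,C_2)$ by a factor greater than $1$ scales them by less. So there is at most one positive solution. If we define $\beta\in(0,\frac12)$ by $\kappa=(1+\beta)(1-2\beta)/(4\beta^2)$, then substitution shows that this solution is
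\[
C_1=\frac{2\beta\kappa}{1-\beta},\qquad C_2=\frac{1-2\beta}{\beta}.
\]

Identifying all vertices far from an edge can only decrease its effective resistance. Since the girth tends to infinity, each non-matching edge of $H_n$ therefore has effective resistance at least $1/(\kappa+C_1/2)-o(1)=(1-\beta)/\kappa-o(1)$. Now
\[
(1-\beta)\,d\log\kappa=d\log\frac{\kappa(1+\beta)}{\sqrt{1-2\beta}} .
\]
At $\kappa=1$ we have $\beta=1/3$, and the last fraction equals $4/\sqrt3$, which is $\lim\tau_1^{1/n}$ by Theorem~\ref{thm:BC}. At $\kappa=2$ we have $\beta=(\sqrt{41}-1)/20$. Integrating from $\kappa=1$ to $\kappa=2$ and using Fatou's lemma gives
\[
\liminf f_{G_n}(0)^{2/n}\ge\frac{16(1+\beta)^2}{1-2\beta}=56.152\ldots.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We may assume that $0.8\le t\le0.94$. Let $r=3n/2-1$. By \eqref{eq:uniform},
\begin{equation}\label{eq:double}
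f_{G_n}(\pm t)=(2\mp t)^r\,T_{L_n}\Bigl(\frac2{2\mp t},(1\mp t)^2\Bigr).
\end{equation}
For $X>1\ge Y\ge0$ we have $T_{L_n}(X,Y)\le T_{L_n}(X,1)\le\sum_{A\subseteq E(L_n)}(X-1)^{r-|A|}$. Hence
\[
f_{G_n}(t)\le t^r(2/t)^{2n}=t^{-1}(4/\sqrt t)^n .
\]
By Lemma~\ref{lem:trees}, it is enough to show that
\[
S(t):=\log\frac4{\sqrt t}+\limsup_{n\to\infty}\frac1n\log f_{G_n}(-t)-\log56.15
\]
is negative.

Applying \eqref{eq:general} to $H_n$ gives $f_{G_n}(-t)=t^{1-n}(1+t)^{2n}c(t)^{n/2}Z(H_n)$, where
\[
s=1+t^2,\qquad p_1=p_2=\frac1{(1+t)^2},\qquad p_3=\frac{4+t}{c(t)} .
\]
At $t=0.8$ and $t=0.94$ these weights satisfy the hypothesis of Proposition~\ref{prop:bethe}, and so
\begin{equation}\label{eq:cubic}
56.15\,e^{S(t)}\le4t^{-3/2}(1+t)^2\sqrt{c(t)}\,B .
\end{equation}
Equations \eqref{eq:fixed} reduce to $\rho_1=\varphi_{p_1}(\rho_1\rho_3)$ and $\rho_3=\varphi_{p_3}(\rho_1^2)$. Table~\ref{tab:three} gives their solution to within $0.0001$. As the right-hand sides are increasing, this is certified by evaluating them at the lowest and highest corners of the corresponding box, which shows that the box is mapped into itself. The bound on $B$ holds throughout the box.

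\begin{table}[ht]
\begin{tabular}{c|cccccc}
$t$&$p_1$&$p_3$&$\rho_1$&$\rho_3$&$B$&right side of \eqref{eq:cubic}\\
\hline
0.80&0.308642&0.433526&0.3725&0.4587&$<0.9166$&$<55.25$\\
0.94&0.265703&0.378110&0.3146&0.3972&$<0.9394$&$<56.09$\\
\hline
\end{tabular}
\smallskip
\caption{The cubic family at the two ends of the range}
\label{tab:three}
\end{table}

Thus $S(0.8)<-0.016$ and $S(0.94)<-0.001$. By \eqref{eq:double}, $f_{G_n}(-t)$ is a non-negative combination of products $(2+t)^i(1+t)^j$ with $i\le3n/2$ and $j\le n+2$. The argument of Lemma~\ref{lem:semi} then shows that $S(t)+t^2/2$ is convex on $[0.8,0.94]$. Consequently
\[
S(t)\le-0.001-0.1(0.94-t)+\tfrac12(t-0.8)(0.94-t)\le-0.001.\qedhere
\]
\end{proof}

\section{Conclusion}

Convexity is how the Merino--Welsh inequality was first obtained for paving matroids, but it cannot be the explanation for graphs. For series--parallel graphs the inequality is true \cite{NR}, while convexity is false by Proposition~\ref{prop:sp}. More importantly, no proof of Conjecture~\ref{conj:max} can apply equally well to the points $(1.8,0.2)$ and $(0.2,1.8)$, and no proof of Conjecture~\ref{conj:mult} can apply to $(1.94,0.06)$ and $(0.06,1.94)$. Forbidding multiple edges does not rescue the multiplicative inequality in the interior of the segment: the graphs $G_{2,n}$ are simple and bipartite, and the proof of Lemma~\ref{lem:sum} shows that they violate it for each $0<t\le0.7$ once $n$ is large.

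Our construction does not reach the endpoints. As $t\to1$, the right side of \eqref{eq:cubic} tends to $56.66\ldots$, which exceeds the bound of Lemma~\ref{lem:trees} by less than one per cent. The proofs also depend on large girth, and so they say nothing about planar graphs.

\begin{question}
Do the conclusions of Theorems~\ref{thm:max} and~\ref{thm:mult} hold for every $0<t<1$? Does either hold, for some $t$, with $G$ planar?
\end{question}

\end{document}
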